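\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\con}{\mathrm{const}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{col}[thm]{Corollary}
\newtheorem{dfn}{Definition}

\title{A short proof of Herdegen's bound\\ on energy-momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Herdegen showed that if the commutators of a smooth bounded operator $B$ and of its derivatives with their translated adjoints are bounded by a function $D_\kappa$ with power decay in spacelike directions, then $\|B^k_\vep(\nu)G(P^0)\|^2\leq\con\int D_\kappa(x-y)\,d|\nu|(x)\,d|\nu|(y)$. Here $B^k_\vep$ is the creation or annihilation part of a time derivative of order $k>(\kappa+1)/2$, or the operator with Fourier transform $|p|^k\check B(p)$, the function $G$ is non-increasing and square integrable, and $\nu$ is a finite complex measure. We give a short proof of this theorem. It rests on an elementary operator inequality: if $C$ lowers a positive operator $H$ by at least $s$, then $C^*C\leq s^{-1}\|[C,C^*]\|\,H$. One integral over dilations then gives all three cases at once. The result is also stronger, as it admits $G(E)=(1+E)^{-1/2}$, and $G(E)=E^{-1/2}$ for the annihilation part.

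\vspace{1ex}
\noindent
keywords: quantum field theory, energy-momentum transfer, energy bounds

\vspace{1ex}
\noindent
MSC2020: 81T05, 46L40, 47A63
\end{abstract}

\section{Introduction}\label{int}

Energy bounds for free fields come from the Fock space inequality $a(f)^*a(f)\leq\|f\|^2N$. A general quantum field theory has no number operator $N$, but Buchholz~\cite{bu90} found that positivity of energy, together with a bound on a commutator, can take its place. Estimates of his type are now a standard tool of scattering theory (see e.g.~\cite{du16}). Herdegen~\cite[Theorem~5]{he14} obtained such an estimate under very weak assumptions. Commutators need only decay with some power $\kappa>0$ in spacelike directions, and the energy-momentum transfer may reach zero, provided it is damped there by a power $k>(\kappa+1)/2$. His result was applied to massless asymptotic fields in~\cite{dh14}.

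This article gives a short proof of Herdegen's theorem, which is Theorem~\ref{GB} in Section~\ref{bound}. The only earlier proof known to us is the original one. It starts from Buchholz's lemma, which bounds $\|C\psi\|^2$ by $(n-1)\|[C,C^*]\|\,\|\psi\|^2$ when $C^n\psi=0$. This is applied to a high-frequency part and to a sequence of dyadic low-frequency parts of the operator, and gives bounds on subspaces of bounded energy. A comparison lemma for measures converts these into bounds with a weight $G(P^0)$. The multiplier $|p|^k$ needs a second argument, which factors it through fractional derivatives along four time axes. Both arguments use a lemma on the decay of Fourier transforms of functions singular at the origin.

We start instead from a direct analogue of the Fock space inequality. Let $H\geq0$ be self-adjoint, and let $\Pi(E)$ be its spectral projection for $(-\infty,E]$. We say that a bounded operator $C$ \emph{lowers $H$ by $s$} if $C\Pi(E)=\Pi(E-s)C\Pi(E)$ for all $E$. Inequalities between operators are meant in the sense of quadratic forms.

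\begin{lem}\label{key}
If $C$ lowers $H$ by $s>0$, then
\begin{equation*}
 C^*C\leq s^{-1}\|[C,C^*]\|\,H\,.
\end{equation*}
\end{lem}

The proof takes a few lines, and the lemma replaces both Buchholz's lemma and the comparison of measures. It remains to write the multiplier as an integral of dilations of one test function. This step uses only the homogeneity of the multiplier, so $|p|^k$ needs no second argument. Only smooth functions of compact support have to be estimated, so the decay lemma is not needed either. The outcome, Theorem~\ref{Bk}, is stronger than the original statement; Section~\ref{applic} records what is gained.

Several ideas come from earlier work. Exchanging $C$ and $C^*$ at the cost of a commutator, while descending in energy, is Buchholz's idea. Sorting the transfer by size, so that the power $k$ pays for the growth of commutators, and using several energy-like operators are Herdegen's. The dilation integral is Calder\'on's reproducing formula~\cite{ca64}, and \eqref{peetre} below is a form of Peetre's inequality. We have not found Lemma~\ref{key} in the literature.

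The setting is that of~\cite{he14}, in units in which the fixed length $\lambda$ of that paper equals~$1$. We fix a Minkowski frame and put $|x|^2=|x^0|^2+|\vec x|^2$. Translations act on a Hilbert space by a continuous unitary representation $U(x)=e^{ix\cdot P}$, and the spectrum of $P$ lies in the closed future lightcone. No vacuum vector is needed. For a bounded operator $B$ and a finite complex Borel measure $\nu$ we write
\begin{equation*}
 B(x)=U(x)BU(-x)\,,\quad B(\nu)=\int B(x)\,d\nu(x)\,,\quad
 \hat\nu(p)=\frac{1}{(2\pi)^2}\int e^{ip\cdot x}d\nu(x)\,,
\end{equation*}
with operator integrals taken weakly. Integrable functions $\chi$ are identified with measures $\chi(x)dx$, and $\check B$ is defined by $\check B(\hat\chi)=B(\chi)$.

The only result on operators that we quote is the standard transfer relation~\cite{ar74,ha92}: if the spectral support of a vector $\psi$ with respect to $P$ lies in $\Delta$, then that of $B(\nu)\psi$ lies in the closure of $\Delta+\supp\hat\nu$. Let $\ell$ be a linear function with $\ell(P)\geq0$. The relation shows that $B(\nu)$ lowers $\ell(P)$ by $s$ if $\ell\leq-s$ on $\supp\hat\nu$, and that $B(\nu)^*=B^*(\bar\nu)$ does so if $\ell\geq s$ on $\supp\hat\nu$.

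\section{Estimates}\label{bound}

\begin{proof}[Proof of Lemma~\ref{key}]
Put $c=\|[C,C^*]\|$. As $C$ may be multiplied by any constant, it suffices to show that $c<s$ implies $C^*C\leq H$. We claim that for $b>0$
\begin{equation}\label{step}
 C^*C\leq H+b+(s-c)\quad\Longrightarrow\quad C^*C\leq H+b\,.
\end{equation}
The premise gives $CC^*\leq H+b+s$. Since $C$ lowers $H$ by $s$,
\begin{equation*}
 C\,\Pi(E)\,C^*\leq\Pi(E-s)\,CC^*\,\Pi(E-s)\leq(H+b+s)\,\Pi(E-s)\,.
\end{equation*}
Integrate this over $E\geq0$ with the weight $(E+b)^{-2}$. By the spectral theorem $\Pi(E)$ integrates to $(H+b)^{-1}$, and $\Pi(E-s)$ to $(H+b+s)^{-1}$. Hence $C(H+b)^{-1}C^*\leq1$, that is $\|C(H+b)^{-1/2}\|\leq1$, which proves~\eqref{step}. The inequality $C^*C\leq H+b$ is trivial for $b\geq\|C\|^2$, so by finitely many uses of \eqref{step} it holds for any $b>0$. Now let $b\to0$.
\end{proof}

For $k>0$ the operators $B^k_\vep$, $\vep\in\{+,-,t\}$, are defined by $\check B^k_\vep=m_\vep\check B$, where
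\begin{equation*}
 m_\pm(p)=e^{\mp ik\pi/2}\theta(\pm p^0)\,|p^0|^k\,,\qquad m_t(p)=|p|^k\,.
\end{equation*}
This means that $B^k_\vep(\chi)=B(\chi')$ for each Schwartz function $\chi$, where $\chi'$ is the integrable function with Fourier transform $m_\vep\hat\chi$. The condition determines $B^k_\vep$ uniquely, and existence will come out of the proof.

\begin{dfn}[\cite{he14}]\label{com}
For $\kappa>0$ put
\begin{equation*}
 D_\kappa(a)=(1+\rho(a))^{-\kappa}\,,\qquad \rho(a)=\max\{|\vec a|-|a^0|,0\}\,.
\end{equation*}
A commutator $[B_1,B_2]$ is of $\kappa$-type if $\|[B_1,B_2(a)]\|\leq\con\,D_\kappa(a)$ for all $a$. It is of $\kappa^\infty$-type if $B_1(x)$ and $B_2(x)$ are smooth in norm and all the commutators $[\partial^{\alpha}B_1,\partial^{\beta}B_2]$ are of $\kappa$-type. It is of $\kappa^\infty_t$-type if the same holds with time translations and time derivatives only.
\end{dfn}

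From $\rho(a)\leq\rho(a+z)+2|z|$ we get $1+\rho(a)\leq(1+2|z|)(1+\rho(a+z))$, so
\begin{equation}\label{peetre}
 D_\kappa(a+z)\leq(1+2|z|)^\kappa D_\kappa(a)\,.
\end{equation}
We abbreviate
\begin{equation*}
 J(\nu)=\int D_\kappa(x-y)\,d|\nu|(x)\,d|\nu|(y)\,.
\end{equation*}

One notation will cover all three values of $\vep$. For $\vep=\pm$ let $d=1$ and $q=p^0$, and let $z\in\mR^d$ run over the time axis. For $\vep=t$ let $d=4$ and $q=p$, and let $z$ run over Minkowski space. If $f(q)=\int e^{iq\cdot z}\vph(z)\,d^dz$ with $\vph\in L^1(\mR^d)$, we call $\vph$ the kernel of $f$ and write
\begin{equation*}
 B[f]=\int B(z)\,\vph(z)\,d^dz\,.
\end{equation*}
This operator has Fourier transform $f\check B$. Moreover, $B[f](\nu)=B(\mu)$ for a finite measure $\mu$ with $\hat\mu=f\hat\nu$. For $s>0$ the function $f_s(q)=f(q/s)$ has the kernel $s^d\vph(sz)$, whose $L^1$-norm does not depend on $s$, and $B[f_s]=\int B(z/s)\vph(z)\,d^dz$.

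\begin{lem}\label{scale}
Let $[B,B^*]$ be of $\kappa$-type and $f\in C_0^\infty(\mR^d\setminus\{0\})$. Put $E_0=0$ if $p^0<0$ on $\supp f$, and $E_0=1$ otherwise. Then for $\psi$ in the domain of $(P^0)^{1/2}$
\begin{equation*}
 \|B[f_s](\nu)\psi\|^2\leq\con\,(1+s^{-1})^{\kappa+1}J(\nu)\,\|(E_0+P^0)^{1/2}\psi\|^2\,,
\end{equation*}
with a constant independent of $s>0$, $\nu$ and $\psi$.
\end{lem}

\begin{proof}
Let $\ell_j(p)=(p^0+p^j)/2$, $j=0,\ldots,d-1$. The spectrum condition gives $0\leq\ell_j(P)\leq P^0$, and the half-spaces $\pm\ell_j>0$ cover $\mR^d\setminus\{0\}$. By a smooth partition of unity and the triangle inequality we may assume that $\supp f$ lies in one of them. Thus for some $j$ and $\delta>0$ either $\ell_j\leq-\delta$ or $\ell_j\geq\delta$ on $\supp f$. If $E_0=0$, the first alternative holds from the start, with $j=0$.

Put $C=B[f_s](\nu)$ and $c=\|[C,C^*]\|$. In the first case $C$ lowers $\ell_j(P)$ by $\delta s$, and in the second case $C^*$ does. Lemma~\ref{key} gives, respectively,
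\begin{equation*}
 C^*C\leq\frac{c}{\delta s}\,P^0\qquad\text{or}\qquad C^*C\leq c+CC^*\leq c+\frac{c}{\delta s}\,P^0\,.
\end{equation*}
It remains to bound $c$. With $\vph$ the kernel of $f$, Definition~\ref{com} and \eqref{peetre} yield
\begin{align*}
 c&\leq\con\int D_\kappa\Big(x-y+\frac{z-z'}{s}\Big)\,|\vph(z)\vph(z')|\,d^dz\,d^dz'\,d|\nu|(x)\,d|\nu|(y)\\
  &\leq\con\,(1+s^{-1})^\kappa J(\nu)\int(1+2|z-z'|)^\kappa\,|\vph(z)\vph(z')|\,d^dz\,d^dz'\,.
\end{align*}
The last integral is finite because $\vph$ is a Schwartz function.
\end{proof}

We set $E_-=0$ and $E_+=E_t=1$.

\begin{thm}\label{Bk}
Let $k>(\kappa+1)/2$. Let $[B,B^*]$ be of $\kappa^\infty_t$-type if $\vep=\pm$, and of $\kappa^\infty$-type if $\vep=t$. Then $B^k_\vep$ exists as a bounded operator, and for all finite complex Borel measures $\nu$ and all $\psi$ in the domain of $(P^0)^{1/2}$
\begin{equation}\label{main}
 \|B^k_\vep(\nu)\psi\|^2\leq\con\,J(\nu)\,\|(E_\vep+P^0)^{1/2}\psi\|^2\,.
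\end{equation}
The constant depends only on $B$, $\kappa$ and $k$.
\end{thm}

\begin{proof}
Choose $h\in C_0^\infty((0,\infty))$ with $\int_0^\infty h(r)\,dr/r=1$, and an integer $n>k/2$. The functions
\begin{equation*}
 f(q)=m_\vep(q)\,h(|q|)\,,\qquad g(q)=|q|^{-2n}f(q)
\end{equation*}
belong to $C_0^\infty(\mR^d\setminus\{0\})$, and for $\vep=-$ they are supported in $p^0<0$. Homogeneity of $m_\vep$ gives $s^kf_s(q)=m_\vep(q)h(|q|/s)$, so
\begin{equation}\label{cal}
 m_\vep=\int_0^\infty s^{k-1}f_s\,ds=\int_0^1s^{k-1}f_s\,ds+|q|^{2n}\int_1^\infty s^{k-1-2n}g_s\,ds\,.
\end{equation}
As $0<k<2n$, the last two integrals converge in the $L^1$-norm of the kernels.

Let $L$ be the Euclidean Laplacian on $\mR^d$, and let $A=(-L)^nB$ be the corresponding derivative of $B(z)$ at $z=0$. Then $\check A=|q|^{2n}\check B$, and $[A,A^*]$ is of $\kappa$-type by assumption. By \eqref{cal} the norm-convergent expression
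\begin{equation*}
 \int_0^1s^{k-1}B[f_s]\,ds+\int_1^\infty s^{k-1-2n}A[g_s]\,ds
\end{equation*}
has Fourier transform $m_\vep\check B$, so it is $B^k_\vep$. Smear it with $\nu$, act on $\psi$, and apply Lemma~\ref{scale} under both integrals. This bounds $\|B^k_\vep(\nu)\psi\|$ by
\begin{equation*}
 \con\,J(\nu)^{1/2}\,\|(E_\vep+P^0)^{1/2}\psi\|\,
 \bigg\{\int_0^1s^{k-1-(\kappa+1)/2}\,ds+\int_1^\infty s^{k-1-2n}\,ds\bigg\}\,,
\end{equation*}
and both integrals are finite since $(\kappa+1)/2<k<2n$.
\end{proof}

Let $G_\vep:[0,\infty)\to[0,\infty]$ be non-increasing and square integrable, and let $G_+$ and $G_t$ be bounded. The function $G_-$ may be unbounded, and $G_-(0)=\infty$ is allowed. By \eqref{main} the operator $B^k_-(\nu)$ vanishes on the kernel of $P^0$. The product $B^k_-(\nu)G_-(P^0)$ is taken to be zero there, and on the orthogonal complement it is defined on the domain of $G_-(P^0)$.

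\begin{thm}[Herdegen]\label{GB}
Under the assumptions of Theorem~\ref{Bk}, for $\vep\in\{+,-,t\}$ and all finite complex Borel measures $\nu$,
\begin{equation*}
 \|B^k_\vep(\nu)G_\vep(P^0)\|^2\leq\con\int D_\kappa(x-y)\,d|\nu|(x)\,d|\nu|(y)\,.
\end{equation*}
The constant depends only on $B$, $\kappa$, $k$ and $G_\vep$.
\end{thm}

\begin{proof}
Monotonicity gives $E\,G_\vep(E)^2\leq\int_0^EG_\vep^2\leq\|G_\vep\|_2^2$ for $E>0$. Hence $(E_\vep+E)^{1/2}G_\vep(E)$ is bounded. Now replace $\psi$ by $G_\vep(P^0)\psi$ in~\eqref{main}.
\end{proof}

\section{Applications to energy-momentum transfer}\label{applic}

Theorem~\ref{Bk} says that the conclusion of Theorem~\ref{GB} holds also for the weight $(E_\vep+E)^{-1/2}$. This weight is not square integrable and, as we have just seen, a multiple of it dominates each $G_\vep$. Restricting \eqref{main} to vectors of energy at most $E$ recovers the intermediate bound of~\cite[Theorem~4(i)]{he14}. (Part (ii) of that theorem is a separate statement about commutators, which plays no role in either proof.)

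For sufficiently fast decay the analogy with Fock space becomes explicit. For a Schwartz function $w$ on $\mR^3$ write $B(\tau,w)=\int B(\tau,\vec x)\,w(\vec x)\,d^3x$. The following sharpens the case $\kappa>3$ of~\cite[Proposition~8]{he14}.

\begin{col}
Let $B$ be as in Theorem~\ref{Bk} with $\kappa>3$, and let $k>2$. Then, uniformly in $\tau$ and $w$,
\begin{equation*}
 B^k_\vep(\tau,w)^*B^k_\vep(\tau,w)\leq\con\,\|w\|_2^2\,(E_\vep+P^0)\,.
\end{equation*}
In particular, the annihilation part is bounded in this sense by $\con\,\|w\|_2^2\,P^0$.
\end{col}

\begin{proof}
The assumptions on $B$ persist when $\kappa$ is decreased, so we may take $3<\kappa<2k-1$. Then $D_\kappa(0,\cdot)$ is integrable on $\mR^3$. For $d\nu(x)=\delta(x^0-\tau)w(\vec x)\,dx$, Young's inequality gives $J(\nu)\leq\con\,\|w\|_2^2$, and Theorem~\ref{Bk} applies.
\end{proof}

\end{document}
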